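# Automorphisms and involutions of Leavitt path algebras of polynomial growth

Claude

*Autonomous unpublished manuscript*

We describe the automorphism group of every Leavitt path algebra of polynomial growth. We also show that such an algebra can have as many nonisomorphic involutions as there are scalars.

Gelfand–Kirillov dimension | Toeplitz algebra | Picard group

Leavitt path algebras were defined in refs. 1 and 2. For a field $F$ and a finite directed graph $\Gamma$ with source and range maps $s,r$, the algebra $L(\Gamma)$ is generated by the vertices, which are orthogonal idempotents, and by elements $e\in s(e)L(\Gamma)r(e)$, $e^*\in r(e)L(\Gamma)s(e)$, one pair for each edge. The relations are $e^*f=\delta_{e,f}r(e)$, and $v=\sum_{s(e)=v}ee^*$ whenever $v$ is not a sink. All automorphisms, involutions and functors below are $F$-linear.

Alahmedi, Alsulami, Jain, and Zelmanov proved that $L(\Gamma)$ has polynomial growth exactly when the cycles of $\Gamma$ are pairwise disjoint (3). In that case they found a chain of ideals whose factors are sums of matrix algebras over $F$ and $F[t^{\pm1}]$ (4). For the Toeplitz algebra $\mathcal T=F\langle x,y\mid xy=1\rangle$ of Jacobson (5), they showed that $\operatorname{Aut}\mathcal T=F^*\ltimes GL_\infty(F)$ and that the involution is unique up to isomorphism when $F^2=F$. Bavula found the automorphisms of the tensor powers of $\mathcal T$ (6). For other graphs, families of automorphisms are constructed in ref. 7. Here we treat all graphs with disjoint cycles, over any field.

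A *node* of such a graph is a cycle or a sink. Put $R_D=F[z^{\pm1}]$ if the node $D$ is a cycle, and $R_D=F$ if it is a sink. Let $m(D)$ be the number of paths that end on $D$ and use no edge of $D$. For distinct nodes, let $m(C,D)$ be the number of paths from $C$ to $D$ that use no edge of $C$ or $D$. These numbers may be infinite. Koç and Özaydın used the ordered set of nodes, with weights, to classify the algebras of Gelfand–Kirillov dimension less than 4 up to Morita equivalence (8).

We write $PSL_m$ for $SL_m$ modulo scalars. Thus $PSL_\infty=SL_\infty$ is the finitary group, and $PSL_m$ is trivial for $m\le1$. A group is *built from* $S_1,\dots,S_n$ if it has a finite subnormal series whose factors are $S_1,\dots,S_n$, each taken once, together with abelian groups. Let $\operatorname{Aut}_0L$ consist of the automorphisms that fix the isomorphism class of every finitely generated projective module.

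**Theorem 1.** *Let $L=L(\Gamma)$ have polynomial growth. Then*

*i) $\operatorname{Aut}L/\operatorname{Aut}_0L$ is virtually solvable;*

*ii) $\operatorname{Aut}_0L/\operatorname{Inn}L$ is built from the groups $PSL_{m(C,D)}(R_C\otimes_FR_D)$, one for each ordered pair of distinct nodes;*

*iii) $\operatorname{Inn}L$ is built from the groups $PSL_{m(D)}(R_D)$, one for each node.*

*The group $\operatorname{Out}L$ is virtually solvable if all $m(C,D)\le1$. Otherwise it contains a nonabelian free subgroup.*

Theorem 1 comes from an exact description of what happens when one cycle is added. For a unital algebra $A$, let $\mathcal P(A)$ be the category of finitely generated projective right modules. Let $\operatorname{Pic}A$ be the group of its self-equivalences up to isomorphism. The group $\operatorname{Out}A$ is the stabilizer of the class of the module $A$.

For $0\ne P\in\mathcal P(A)$ put $\Lambda_n=t^nP[t]\subset P[t^{\pm1}]$. Let $T(A,P)$ be the algebra of those $A$-endomorphisms of $\Lambda_0\oplus A$ that agree on some $\Lambda_n$ with multiplication by an element of $F[t^{\pm1}]$. This is a version of the wreath product by a loop of Alahmadi and Alsulami, who observed that Leavitt path algebras of polynomial growth are iterated wreath products (9). The category $\mathcal P(T(A,P))$ contains $\mathcal P(A)$.

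**Theorem 2.** *Let $A$ be any unital algebra, $T=T(A,P)$ and $B=\operatorname{End}_AP$. Let $\operatorname{Pic}(T,A)$ be the stabilizer of $\mathcal P(A)$ in $\operatorname{Pic}T$. There is an exact sequence*
$$1\to B[t^{\pm1}]^\times/Z\to\operatorname{Pic}(T,A)\to\{\Psi\in\operatorname{Pic}A\mid\Psi P\cong P\}\times F^*\to1,$$
*where $Z$ is generated by $t$ and the images of the central units of $A$.*

**Remark 1:** Let $\Gamma_m$, $m\ge1$, consist of two loops and $m$ edges from the first loop to the second. Then $L(\Gamma_m)=T(A,A^m)$ with $A=F[z^{\pm1}]$, and its Gelfand–Kirillov dimension is 3. Theorem 2 gives
$$\operatorname{Pic}L(\Gamma_m)\cong PGL_m(F[z^{\pm1},t^{\pm1}])\rtimes(\operatorname{Aut}F[z^{\pm1}]\times F^*).$$

The presence of two variables destroys the uniqueness of the involution.

**Theorem 3.** *Over every infinite field $F$, the algebra $L(\Gamma_2)$ has $|F|$ pairwise nonisomorphic involutions. In particular, over $\mathbb C$ there are continuum many.*

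**Remark 2:** We do not classify all involutions, and the methods do not reach purely infinite simple algebras. Theorem 2 develops the almost Toeplitz argument of ref. 4, in the spirit of Busby's description of extensions (10). The forms used for Theorem 3 were suggested by the nonfree projective modules of Ojanguren and Sridharan (11).

We start with the projective modules of $T=T(A,P)$. A *tailed module* is an $A$-module $X$ with a split embedding $\iota:\Lambda_n\to X$ whose cokernel lies in $\mathcal P(A)$. Restricting $\iota$ to a smaller $\Lambda_N$ does not change the object. We consider tailed modules together with the modules $Q\in\mathcal P(A)$, and allow the following $A$-linear maps as morphisms:

- maps $g:(X,\iota)\to(X',\iota')$ such that $g\iota=\iota'f$ on some $\Lambda_N$, where $f\in F[t^{\pm1}]$;
- maps $X\to Q$ that vanish on some $\iota(\Lambda_N)$;
- all maps with source $Q$.

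Let $\mathcal C$ be the category of finite direct sums of these objects. In $\mathcal C$ we have $\Lambda_n\cong\Lambda_0\cong\Lambda_0\oplus P$, and every tailed module is isomorphic to some $\Lambda_0\oplus Q$. Since $T=\operatorname{End}_{\mathcal C}(\Lambda_0\oplus A)$, we may regard $\mathcal C$ as a full subcategory of $\mathcal P(T)$. The elements of $T$ that vanish on some $\Lambda_N$ form the ideal $K$ generated by the projection onto $A$, and $T/K=F[t^{\pm1}]$.

**Lemma 4.** *Every object of $\mathcal P(T)$ is isomorphic to $\Lambda_0^k\oplus Q$ with $Q\in\mathcal P(A)$.*

*Proof*: For $Y\in\mathcal P(T)$, the module $Y/YK$ is free over $F[t^{\pm1}]$, say of rank $k$. By projectivity there are morphisms $a:\Lambda_0^k\to Y$ and $b:Y\to\Lambda_0^k$ that are mutually inverse modulo $K$. Then $ba$ is the identity on some $\Lambda_N^k$, so $Y\cong\Lambda_N^k\oplus Y'$. Comparing ranks gives $Y'=Y'K$. Hence $Y'$ is a quotient, and so a summand, of a finite sum of copies of the object $A$. ∎

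Let $\Psi$ be a self-equivalence of $\mathcal P(A)$, extended to all $A$-modules. A *symbol* for $\Psi$ is an $A$-isomorphism
$$u:(\Psi P)[t^{\pm1}]\to P[t^{\pm1}],\qquad ut=\lambda tu,\quad\lambda\in F^*.$$
Since $P$ and $\Psi P$ are finitely generated, $u$ and $u^{-1}$ change degrees by at most some $d$. Thus
$$\Psi\Lambda_{N+d}\subseteq u^{-1}\Lambda_N\subseteq\Psi\Lambda_{N-d}.$$
Also $u^{-1}\Lambda_N$ is a direct summand of $(\Psi P)[t^{\pm1}]$. Therefore, for $N\ge n+d$,
$$u^{-1}\Lambda_N\text{ is a direct summand of }\Psi\Lambda_n\text{ with complement in }\mathcal P(A).\tag{1}$$

We can thus define a functor $\Phi_{\Psi,u}$ that acts as $\Psi$ on $\mathcal P(A)$ and on morphisms, and sends $(X,\iota)$ to $(\Psi X,\Psi(\iota)u^{-1})$. It is well defined and fully faithful because $uf(t)u^{-1}=f(\lambda t)$. The same construction for $\Psi^{-1}$ and $\Psi^{-1}(u^{-1})$ gives its inverse.

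**Lemma 5.** *Every element of $\operatorname{Pic}(T,A)$ is represented by some $\Phi_{\Psi,u}$.*

*Proof*: Let $\Phi$ restrict to $\Psi$ on $\mathcal P(A)$. For $Q\in\mathcal P(A)$ and $X\in\mathcal C$ there are natural bijections
$$\operatorname{Hom}_A(\Psi Q,\Phi X)\cong\operatorname{Hom}_A(Q,X)\cong\operatorname{Hom}_A(\Psi Q,\Psi X).$$
So we may assume that $\Phi$ acts as $\Psi$ on the underlying $A$-modules and maps.

The quotient of $\mathcal C$ by the morphisms that factor through $\mathcal P(A)$ is $\mathcal P(F[t^{\pm1}])$, and $\Phi$ induces a self-equivalence of it. This preserves rank. Hence $\Phi\Lambda_0$ is a tailed module $(P'[t],\iota)$, where $P'=\Psi P$. The induced automorphism of $F[t^{\pm1}]$ sends $t$ to $f=\lambda t^{\pm1}$, which means that
$$t\iota=\iota f\quad\text{on some }\Lambda_N.$$

Suppose $f=\lambda t^{-1}$. Then for $p\in P$ and every $k\ge0$,
$$\lambda^k\iota(t^Np)=t^k\iota(t^{N+k}p)\in t^kP'[t].$$
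This forces $p=0$, contrary to $P\ne0$. So $f=\lambda t$, and the restriction of $\iota$ to $\Lambda_N$ extends uniquely to an injection $P[t^{\pm1}]\to P'[t^{\pm1}]$ with $t\iota=\iota\lambda t$.

The projection $P'[t]\to P'[t]/\iota(\Lambda_N)$ is a morphism from $\Phi\Lambda_0$ to an object of $\mathcal P(A)$. Since $\Phi$ is full, it vanishes on some $t^{N'}P'[t]$. Thus $\iota(\Lambda_N)\supseteq t^{N'}P'[t]$, and the extended map $\iota$ is onto. Its inverse $u$ is a symbol. The functors $\Phi$ and $\Phi_{\Psi,u}$ agree on the full subcategory formed by $\Lambda_0$ and $\mathcal P(A)$, so they are isomorphic. ∎

Send $\Phi$ to its restriction $\Psi$ and the scalar $\lambda$ by which it acts on $t$ in the quotient category. This is a homomorphism on $\operatorname{Pic}(T,A)$. A symbol identifies the cokernels of $t-1$ and $\lambda t-1$, so $\Psi P\cong P$. Conversely, an isomorphism $\theta:\Psi P\to P$ and any $\lambda\in F^*$ give the symbol
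$$u(t^ip)=\lambda^it^i\theta(p).\tag{2}$$

By Lemma 5, the kernel is the image of the homomorphism $u\mapsto\Phi_u:=\Phi_{\mathrm{id},u}$ defined on $B[t^{\pm1}]^\times$. An isomorphism $\mathrm{id}\to\Phi_u$ acts on $\mathcal P(A)$ as a central unit $c$ of $A$. By naturality it also acts as $c$ on the module $\Lambda_0$. Multiplication by $c$ is an isomorphism $\Lambda_0\to\Phi_u\Lambda_0$ in $\mathcal C$ exactly when $c=u^{-1}f$ for a unit $f\in F[t^{\pm1}]$. Hence $\Phi_u\cong\mathrm{id}$ if and only if $u\in Z$. This proves *Theorem 2*.

From now on the cycles of $\Gamma$ are disjoint. We use three standard facts (2, 4, 12).

- (a) If $w$ is the sum of a hereditary set of vertices, then $wL(\Gamma)w$ is the Leavitt path algebra of the subgraph on that set. The quotient by the ideal generated by a hereditary saturated set is the algebra of the complementary subgraph.
- (b) Let $D$ be a sink or a cycle without exits, and let $v_D$ be a vertex of $D$. The ideal generated by $v_D$ is the algebra of finitary matrices $M_{m(D)}(R_D)$. Its matrix units are $pq^*$, where $p,q$ are paths that meet $v_D$ only at their end. For a cycle, $z$ corresponds to the closed path $D$ based at $v_D$.
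- (c) Every finitely generated projective $L(\Gamma)$-module is isomorphic to a sum of modules $vL(\Gamma)$, with $v$ a vertex.

**Lemma 6.** *Let $C$ be a cycle that no edge enters from outside, and let $A=L(\Gamma\setminus C)$. If $C$ has no exits, then $L(\Gamma)$ is Morita equivalent to $A\times F[t^{\pm1}]$. Otherwise it is Morita equivalent to $T(A,P)$, where $P=\bigoplus_er(e)A$ and $e$ runs over the exits of $C$.*

*Proof*: The first case follows from (b). In the second, put $L=L(\Gamma)$. Let $v$ be a vertex of $C$, let $c$ be the closed path $C$ based at $v$, and let $w$ be the sum of the vertices outside $C$. The idempotent $\varepsilon=v+w$ is full, and $wLw=A$.

The paths from $v$ whose last edge is an exit of $C$ are $c^ip_ee$, where $i\ge0$ and $p_e$ is the arc of $C$ from $v$ to $s(e)$. None is an initial subpath of another. Therefore
$$vLw=\bigoplus_{i,e}c^ip_ee\,A\cong\Lambda_0 .$$
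The algebra $\varepsilon L\varepsilon$ acts on $\varepsilon Lw=\Lambda_0\oplus A$. Here $c$ acts on $\Lambda_0$ as $t$, and $c^*$ acts on $\Lambda_1$ as $t^{-1}$.

The ideal $\varepsilon LwL\varepsilon$ consists of the finite sums $\sum pa_{pq}q^*$, where $a_{pq}\in A$ and $p,q$ run over these paths and $w$. It maps isomorphically onto $K$. Modulo this ideal, $pp^*\equiv v$ for every path $p$ from $v$ along $C$, so the quotient is spanned by $v$ and the powers of $c$ and $c^*$. These map to a basis of $T/K$. Hence $\varepsilon L\varepsilon\cong T(A,P)$. ∎

It remains to study unit groups. Let $R$ denote either $F$ or $F[t^{\pm1}]$. Put $\mathcal T_D=\mathcal T$ for a cycle $D$ and $\mathcal T_D=F$ for a sink. There is a surjection $\mathcal T_D\to R_D$, given for a cycle by $y\mapsto z$, $x\mapsto z^{-1}$.

**Lemma 7.** *Every $g\in SL_k(R_D\otimes R)$, $1\le k<\infty$, lifts to some $\tilde g\in GL_k(\mathcal T_D\otimes R)$. If $R=F[t^{\pm1}]$, then for large $N$ the $\mathcal T_D$-module*
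$$Q_N=\mathcal T_D[t]^k/t^N\tilde g^{-1}\mathcal T_D[t]^k$$
*is free of rank $kN$.*

*Proof*: For a sink take $\tilde g=g$. Then $\dim Q_N=kN$ because $\det(t^Ng^{-1})=t^{kN}$.

Let $D$ be a cycle. The algebra $M_k(\mathcal T\otimes R)$ consists of the $R$-endomorphisms of $R[z]^k$ that agree with a matrix over $R[z^{\pm1}]$ on some $z^nR[z]^k$. By (1), for large $n$ the module $gz^nR[z]^k$ is a summand of $R[z]^k$ with finitely generated projective complement. This complement is free, since $R$ is a principal ideal domain. Its rank is $kn$, since $\det g=1$. So the restriction of $g$ to $z^nR[z]^k$ extends to an automorphism $\tilde g$ of $R[z]^k$, which is the required lift.

By (1) again, $Q_N\in\mathcal P(\mathcal T)$. Its reduction to $F[z^{\pm1}]$ has rank $kN>0$ by the same determinant count. Now $\mathcal T\cong T(F,F)$, and in this case $\Lambda_0\oplus F\cong\Lambda_0$. Lemma 4 shows that $Q_N$ is free of rank $kN$. ∎

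Let $A$ be the Leavitt path algebra of a finite graph with disjoint cycles. Let $P=\bigoplus_jw_jA\neq0$ for a finite family of vertices $w_j$, and let $B=\operatorname{End}_AP$. Choose a vertex $v_D$ on each node. Let $\Pi_D$ be the disjoint union over $j$ of the sets of paths from $w_j$ to $v_D$ that meet $v_D$ only at their end. Put
$$U=B[t^{\pm1}]^\times,\qquad U_0=\{u\in U\mid\Phi_u\Lambda_0\cong\Lambda_0\}.$$

**Lemma 8.** *The group $B^\times$ is built from the groups $PSL_{|\Pi_D|}(R_D)$, and $U_0$ is built from the groups $PSL_{|\Pi_D|}(R_D[t^{\pm1}])$. The same holds for their quotients by central subgroups.*

*Proof*: Let $(G,R)$ be $(B^\times,F)$ or $(U_0,F[t^{\pm1}])$. Number the nodes $D_1,\dots,D_n$ so that every node reachable from $D_i$ has index at most $i$. The vertices from which no node of index greater than $i$ is reachable form a hereditary saturated set. Let $J_i$ be the ideal it generates. Then $J_0=0$ and $J_n=A$.

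Modulo $J_{i-1}$ the node $D=D_i$ has no exits, and $v_D$ generates $J_i/J_{i-1}$. Put $B_i=\operatorname{Hom}_A(P,PJ_i)$. By (a) and (b),
$$B_i/B_{i-1}\cong M_m(R_D),\qquad m=|\Pi_D|.$$
The subgroups $G_i=G\cap(1+B_i\otimes R)$ form a normal series, and $G_i/G_{i-1}$ embeds in $GL_m(R_D\otimes R)$. We claim that its image contains $SL_m(R_D\otimes R)$.

An element $g$ of this group involves only finitely many indices $p_1,\dots,p_k\in\Pi_D$. View $p_a$ as a map $v_DA\to P$. Then $p_a^*p_b=\delta_{ab}v_D$, so $P=(v_DA)^k\oplus P'$. The algebra $\mathcal T_D$ acts on $v_DA$ from the left: for a cycle, $y$ acts as the closed path $D$ and $x$ as $D^*$. Let $u$ act as the lift $\tilde g$ of Lemma 7 on the first summand and as the identity on $P'$. It is a unit in $1+B_i\otimes R$ with image $g$.

If $R=F[t^{\pm1}]$, then for large $N$
$$\Lambda_0/u^{-1}\Lambda_N\cong(Q_N\otimes_{\mathcal T_D}v_DA)\oplus(P')^N\cong P^N.$$
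Hence $\Phi_u\Lambda_0\cong\Lambda_0\oplus P^N\cong\Lambda_0$, so $u\in U_0$. This proves the claim.

A group between $SL_m$ and $GL_m$ is built from $PSL_m$, which gives the first assertion. Passing to a central quotient divides each factor of the series by a central subgroup. So it suffices to note that $PSL_m$ of a domain has trivial center. Indeed, a matrix that commutes with an elementary matrix up to a scalar commutes with it, as one sees from the eigenvalues. ∎

For any algebra $A$, let $\operatorname{Pic}_0A$ be the subgroup of $\operatorname{Pic}A$ that fixes all isomorphism classes in $\mathcal P(A)$. Let $\operatorname{Pic}_1A$ be the subgroup that preserves each subcategory $\operatorname{add}Q$ of summands of powers of a module $Q\in\mathcal P(A)$. Both groups are Morita invariant. We have $\operatorname{Pic}_0L=\operatorname{Aut}_0L/\operatorname{Inn}L$, and $\operatorname{Pic}_1L$ has finite index in $\operatorname{Pic}L$ by (c). For parts i) and ii) of Theorem 1, it is therefore enough to prove that $\operatorname{Pic}_1L/\operatorname{Pic}_0L$ is solvable and that $\operatorname{Pic}_0L$ is built from the groups in ii).

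We use induction on the number of vertices, starting from the empty graph. Suppose first that some vertex receives no edges. Deleting it either preserves the Morita class or, if the vertex is isolated, removes a direct factor $F$. Neither operation affects the assertion.

Otherwise there is a cycle $C$ as in Lemma 6, namely any cycle that is not reachable from another one. Deleting $C$ does not change the numbers $m(C',D)$ for the remaining nodes. If $C$ has no exits, then $\operatorname{Pic}_0$ and $\operatorname{Pic}_1$ both acquire the solvable direct factor $\operatorname{Aut}F[t^{\pm1}]$, and all $m(C,D)$ vanish.

If $C$ has exits, replace $L$ by $T=T(A,P)$. By Lemma 4, an element of $\operatorname{Pic}(T,A)$ lies in $\operatorname{Pic}_0T$ exactly when it restricts to an element of $\operatorname{Pic}_0A$ and fixes the class of $\Lambda_0$. The equivalences with symbols (2) fix this class. Theorem 2 thus gives an exact sequence
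$$1\to U_0/Z\to\operatorname{Pic}_0T\to\operatorname{Pic}_0A\times F^*\to1.\tag{3}$$
For our module $P$ we have $|\Pi_D|=m(C,D)$. Lemma 8 and the induction hypothesis give the assertion about $\operatorname{Pic}_0T$.

Each $\Phi_u$ fixes $\mathcal P(A)$ and sends $\Lambda_0$ to some $\Lambda_0\oplus Q$. Any two such transformations of isomorphism classes commute, so $U/U_0$ is abelian. By (3), the kernel of
$$\operatorname{Pic}_1T/\operatorname{Pic}_0T\to\operatorname{Pic}_1A/\operatorname{Pic}_0A$$
lies in the image of $U/U_0$. This finishes the induction.

Part iii) is Lemma 8 for $A=P=L$, because $\operatorname{Inn}L$ is a central quotient of $L^\times$. If all $m(C,D)\le1$, then i) and ii) show that $\operatorname{Out}L$ is virtually solvable. If some $m(C,D)\ge2$, consider the upper and lower elementary $2\times2$ matrices with entries in $tF[t]$. These two infinite groups generate their free product (13), which embeds in the factor belonging to $(C,D)$. That factor therefore contains a nonabelian free group, and a free subgroup of a subquotient lifts. This proves *Theorem 1*.

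We turn to involutions. Put
$$A=F[z^{\pm1}],\qquad S=A[t^{\pm1}],\qquad H=A[t]^2\oplus e_0A.$$
The proof of Lemma 6 identifies $L(\Gamma_2)$ with $T=T(A,A^2)$ acting on $H$. In the $A$-basis $e_0,\ t^ne_1,\ t^ne_2$ $(n\ge0)$, the elements of $T$ are row and column finite matrices, and $T$ is closed under transposition.

Fix $q\in F\setminus\{0,\pm1\}$ and put $\omega=q+q^{-1}$. Define $a,b\in F[z]$ by
$$a+bq=z,\qquad a+bq^{-1}=1.$$
Then $a^2+\omega ab+b^2=z$. Let $M_q$ be the endomorphism of $H$ that fixes $e_0$ and sends $\sum t^n(\xi_ne_1+\eta_ne_2)$ to $\sum t^n(X_ne_1+Y_ne_2)$, where
$$\begin{aligned}X_0&=-q^{-1}\xi_0+\xi_1+a\eta_0,\\ X_n&=\xi_{n-1}-\omega\xi_n+\xi_{n+1}+a\eta_n+b\eta_{n-1}\quad(n\ge1),\\ Y_n&=a\xi_n+b\xi_{n+1}+ab\,\eta_n\quad(n\ge0).\end{aligned}$$
Its matrix is symmetric. On $\Lambda_1$ it acts as
$$h_q=\begin{pmatrix}f_q&a+bt\\a+bt^{-1}&ab\end{pmatrix},\qquad f_q=t+t^{-1}-\omega,\qquad\det h_q=-z.$$

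**Lemma 9.** *The map $M_q$ is bijective.*

*Proof*: Put $p_n=\xi_{n+1}+a\eta_n$ and $r_n=\xi_n+b\eta_n$. The defining equations give the system
$$-q^{-1}\xi_0+p_0=X_0,\qquad a\xi_0+bp_0=Y_0,$$
and, for each $n\ge1$, the system
$$ar_{n-1}+b\xi_n=Y_{n-1},\qquad r_{n-1}-\omega\xi_n+p_n=X_n,\qquad a\xi_n+bp_n=Y_n.$$
These systems have disjoint sets of unknowns, and their determinants are $-1$ and $-z$. So finitely supported sequences $X,Y$ determine unique finitely supported solutions $\xi,p,r$.

The two equations containing $Y_n$ give $a(r_n-\xi_n)=b(p_n-\xi_{n+1})$. Since $aA+bA=A$, there is a unique $\eta_n$ with $b\eta_n=r_n-\xi_n$ and $a\eta_n=p_n-\xi_{n+1}$. This yields the unique preimage of $(X,Y)$. ∎

The inverse of $M_q$ acts as $h_q^{-1}$ on some $\Lambda_N$. Hence it is row and column finite, and $M_q$ normalizes $T$. Therefore
$$\sigma_q(\theta)=M_q^{-1}\theta^{\mathsf T}M_q$$
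is an involution of $T$. It is the adjoint for the symmetric $A$-bilinear form $\beta_q(\xi,\eta)=\xi^{\mathsf T}M_q\eta$.

Let the bar denote the $A$-automorphism $t\mapsto t^{-1}$ of $S$, and let $\dagger$ be the conjugate transpose. For $\xi,\eta\in\Lambda_1$, the value $\beta_q(\xi,\eta)$ is the coefficient of $t^0$ in $\xi^\dagger h_q\eta$.

**Lemma 10.** *Let $\xi\in S^2$ have coprime coordinates. If $\xi^\dagger h_q\xi=z^kp(t)$ with $0\ne p\in F[t^{\pm1}]$, then $p\in F^*f_q$.*

*Proof*: Put $\zeta=f_q\xi_1+(a+bt)\xi_2$. Completing the square gives
$$f_q\cdot\xi^\dagger h_q\xi=\zeta\bar\zeta-z\,\xi_2\bar\xi_2.$$
Suppose that $\zeta$ and $\xi_2$ are both nonzero. The highest and lowest powers of $z$ are even in the first term on the right and odd in the second. The extreme terms cannot cancel, so at least two powers of $z$ occur in the difference. This contradicts the hypothesis.

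If $\xi_2=0$, then $\xi$ is a unit multiple of $(1,0)$. If $\zeta=0$, then $\xi$ is a unit multiple of $(-a-bt,f_q)$; the two entries are coprime because $a+bt$ does not vanish at $t=q^{\pm1}$. The values of the form on these two vectors are $f_q$ and $-zf_q$. Finally, $c\bar c\in A^\times$ for every $c\in S^\times$. ∎

**Lemma 11.** *If $(T,\sigma_q)\cong(T,\sigma_{q'})$, then $q'\in\{\pm q,\pm q^{-1}\}$.*

*Proof*: Let $\varphi\in\operatorname{Aut}T$ satisfy $\varphi\sigma_q=\sigma_{q'}\varphi$. By Lemma 4, $\mathcal P(A)$ is the only subcategory $\operatorname{add}Q$ other than $0$ and $\mathcal P(T)$. So Lemma 5 applies to the self-equivalence defined by $\varphi$. Moreover, every self-equivalence of $\mathcal P(A)$ is isomorphic to the twist by an automorphism of $A$. It follows that $\varphi(\theta)=W\theta W^{-1}$ for a semilinear bijection $W$ of $H$ such that
$$W\xi=g\,\xi^\alpha\quad\text{on some }\Lambda_N.$$
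Here $g\in GL_2(S)$, and $\alpha$ is an automorphism of $S$ with $\alpha(A)=A$ and $\alpha(t)=\lambda t$. The map $W$ is semilinear with respect to $\alpha|_A$.

The $A$-bilinear form $\beta(\xi,\eta)=\alpha^{-1}\beta_{q'}(W\xi,W\eta)$ also has $\sigma_q$ as its adjoint. For $\xi\in H$, the operator $\eta\mapsto\xi\beta_q(e_0,\eta)$ lies in $T$ and sends $e_0$ to $\xi$. Its adjoint is $\eta\mapsto e_0\beta_q(\xi,\eta)$. Therefore
$$\beta(\xi,\eta)=\kappa\,\beta_q(\xi,\eta),\qquad\kappa=\beta(e_0,e_0).$$
The values of $\beta$ generate $A$, so $\kappa\in A^\times$.

Take $\xi,\eta\in\Lambda_N$ with $N$ large, and replace them by $t\xi,t\eta$. This multiplies $\beta$ by $\lambda^2$ and leaves $\beta_q$ unchanged. So $\lambda=\pm1$, and $\alpha$ commutes with the bar. Evaluating $\beta=\kappa\beta_q$ on the vectors $t^ie_k,\ t^je_l$ with $k,l\in\{1,2\}$ and all large $i,j$ now gives
$$g^\dagger h_{q'}g=\alpha(\kappa)\,h_q^\alpha .$$
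The first column of $g$ has coprime coordinates, and $h_{q'}$ takes the value $\alpha(\kappa)f_q(\pm t)$ on it. By Lemma 10, $f_q(\pm t)\in F^*f_{q'}$. Hence $q'+q'^{-1}=\pm(q+q^{-1})$, as required. ∎

Each isomorphism class thus contains at most four of the involutions $\sigma_q$. This proves *Theorem 3*.

1. Abrams G, Aranda Pino G (2005) The Leavitt path algebra of a graph. *J Algebra* 293(2):319–334.
2. Ara P, Moreno MA, Pardo E (2007) Nonstable K-theory for graph algebras. *Algebr Represent Theory* 10(2):157–178.
3. Alahmadi A, Alsulami H, Jain SK, Zelmanov E (2012) Leavitt path algebras of finite Gelfand–Kirillov dimension. *J Algebra Appl* 11(6).
4. Alahmedi A, Alsulami H, Jain S, Zelmanov EI (2013) Structure of Leavitt path algebras of polynomial growth. *Proc Natl Acad Sci USA* 110; arXiv:1401.2140.
5. Jacobson N (1950) Some remarks on one-sided inverses. *Proc AMS* 1:352–355.
6. Bavula VV (2013) The group of automorphisms of the algebra of one-sided inverses of a polynomial algebra. *Münster J Math* 6:1–51.
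7. Nam TG, Srivastava AK, Vien NT (2023) Automorphisms of Leavitt path algebras: Zhang twist and irreducible representations. arXiv:2311.15910.
8. Koç A, Özaydın M (2022) Classification of Leavitt path algebras with Gelfand–Kirillov dimension <4 up to Morita equivalence. arXiv:2208.06357.
9. Alahmadi A, Alsulami H (2014) Wreath products by a Leavitt path algebra. arXiv:1404.3869.
10. Busby RC (1968) Double centralizers and extensions of C\*-algebras. *Trans AMS* 132:79–99.
11. Ojanguren M, Sridharan R (1971) Cancellation of Azumaya algebras. *J Algebra* 18:501–505.
12. Abrams G, Ara P, Siles Molina M (2017) *Leavitt Path Algebras*. Lecture Notes in Mathematics 2191 (Springer, London).
13. Nagao H (1959) On GL(2, K[x]). *J Inst Polytech Osaka City Univ Ser A* 10:117–121.
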